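\documentclass[12pt,a4paper]{amsart}
\usepackage[top=30mm, bottom=30mm, left=30mm, right=30mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\IN}{\mathrm{IN}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title[Independence and almost automorphy: a short proof]
{Independence and almost automorphy of higher order: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, a short proof is given of Qiu's theorem that a minimal system
with no nontrivial $\IN^{[d]}$-pair is an almost one-to-one extension of its
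maximal factor of order $d$. The independence sets are built directly in the
given system, by repeatedly adding the edges of a $(d+1)$-dimensional cube to a
table of times. Together with Baire's theorem, this shows that for a residual set
of points $x$, every nontrivial pair $(x,y)$ which is regionally proximal of order
$d$ is an $\IN^{[d]}$-pair. Nilsystems, the factor of order $\infty$ and the
theory of proximal extensions are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \emph{dynamical system} $(X,T)$ consists of a compact metric space
$(X,\rho)$ and a homeomorphism $T$ of $X$.

\medskip

The \emph{regionally proximal relation of order $d$}, written $\RP^{[d]}(X)$, is due
to Host, Kra and Maass \cite{HKM}. Extending their work on distal systems, Shao and
Ye \cite{SY} described it by cubes of dimension $d+1$ in every minimal system.
They deduced that it is an equivalence relation, and identified $X/\RP^{[d]}(X)$
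as the maximal factor of order $d$.

When the map onto this factor is not almost one-to-one, one expects to find
combinatorial \emph{independence}, in the sense of Kerr and Li \cite{KL}.
The first result of this kind is that minimal null systems are almost automorphic
\cite{HLSY}. Dong, Donoso, Maass, Shao and Ye \cite{DDMSY} proved an analogue for
the maximal factor of order $\infty$, with long finite IP-sets as independence
sets. For finite $d$, Qiu \cite{Qiu} defined \emph{$\IN^{[d]}$-pairs}, whose
independence sets include unions of arbitrarily many IP-sets with $d$ generators.
The main theorem of \cite{Qiu} says that a minimal system with no nontrivial
$\IN^{[d]}$-pair is an almost one-to-one extension of its maximal factor of order
$d$. Related saturation theorems along cubes can be found in \cite{CS,QY,AD,Al}.

The proof in \cite{Qiu} treats nilsystems first, by means of Host--Kra groups.
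It then passes to inverse limits, and so, by the structure theorem of
\cite{HKM,DDMSY}, to the maximal factor of order $\infty$. Next it lifts cubes from
that factor to $X$, which shows that $X\to X/\RP^{[d]}(X)$ is proximal.
Finally it applies \cite[Theorem 4.5]{DDMSY}. That result in turn uses the lifting of
an extension to an open one, and the weak mixing of open proximal extensions.

\medskip

In this paper, all these steps are replaced by one elementary statement about
open sets: if each point of $U_0$ is regionally proximal of order $d$ to some point of
$U_1$, then $(U_0,U_1)$ has the required independence sets (Lemma \ref{key}).
By Baire's theorem this hypothesis is available near a generic point
(Theorem \ref{generic}), and Qiu's theorem follows at once (Theorem \ref{main}).

The idea is easily seen for $d=1$. Consider a table of points $T^{m_s+p_i}x$, with
rows $s$ and columns $i$. Suppose that the entry $(t,j)$ has exponent $0$, and that $x$
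is regionally proximal to $y$. Choose $z,l,n$ with $z,T^lz,T^nz$ very close to $x$
and $T^{l+n}z$ close to $y$. Now replace $x$ by $z$, add $l$ to $m_t$ and add $n$ to
$p_j$. The entry $(t,j)$ jumps to a point near $y$, while all the other entries
hardly move. In this way a table can be filled in one entry at a time.

Two earlier ideas enter the argument. Changing one vertex of a cube by adding a
second cube of the same dimension is the method of \cite[Lemma 4.2]{DDMSY}, where
the orbit closure of the pair is assumed to project semi-openly onto $X$.
Recording all patterns in one configuration, in which each entry is singled out by
$d+1$ conditions, is what Qiu does on nilmanifolds in \cite[Theorem 4.5]{Qiu}.
What we add is that a cube of dimension $d+1$ suffices to change an entry of an
arbitrarily large table in any minimal system, and that no assumption on the orbit
closure of a pair is needed for this.

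Apart from Baire's theorem, the only input is the theorem of Shao and Ye recalled
above, on which the statement itself depends. For completeness we prove the part of it
that the construction uses. The same short argument also gives the other main result
of \cite{Qiu}, on $k$-regional proximality (Theorem \ref{k-rp}).

\medskip

Section 2 fixes the notation. The independence sets are constructed in Section 3,
and the main theorem is deduced in Section 4. Theorem \ref{k-rp} is proved in the
appendix, which a reader who knows \cite{SY} does not need for the main theorem.

\section{Preliminaries}

We write $\N=\{1,2,\ldots\}$ and $\{0,1\}^d_*=\{0,1\}^d\setminus\{\vec 0\}$.
For $\vec n\in\Z^d$ and $\epsilon\in\{0,1\}^d$, put
$\vec n\cdot\epsilon=n_1\epsilon(1)+\cdots+n_d\epsilon(d)$.

\subsection{Minimal systems and extensions}

A system $(X,T)$ is \emph{minimal} if all its orbits are dense. In that case all
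forward orbits are dense too, so every nonempty open set $Z$ satisfies
$Z\cap T^{-r}Z\neq\emptyset$ for arbitrarily large $r\in\N$.
A factor map $\pi:X\to Y$ is \emph{almost one-to-one} if the points $x$ with
$\pi^{-1}(\pi(x))=\{x\}$, which always form a $G_\delta$ set, are dense in $X$.

\subsection{Cubes and regional proximality of higher order}

The \emph{cube} with base point $z\in X$ and edge vector $\vec n\in\Z^d$ is the
tuple $(T^{\vec n\cdot\epsilon}z:\epsilon\in\{0,1\}^d)$. The closure in $X^{2^d}$ of
the set of all such cubes is denoted by $\Q^{[d]}(X)$. The vertex $\vec 0$ is always
listed first.

\begin{definition}\label{def-rp}
Let $(X,T)$ be a dynamical system and $d\in\N$. A pair $(x,y)$ belongs to
$\RP^{[d]}(X)$ if for each $\delta>0$ one can find $x',y'\in X$ and $\vec n\in\Z^d$
with $\rho(x,x')<\delta$, $\rho(y,y')<\delta$ and
\[
\rho(T^{\vec n\cdot\epsilon}x',T^{\vec n\cdot\epsilon}y')<\delta
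\quad\text{for all }\epsilon\in\{0,1\}^d_*.
\]
\end{definition}

This relation is reflexive, symmetric, closed and invariant. For $A\subset X$, put
\[
\RP^{[d]}[A]=\{x\in X:(x,y)\in\RP^{[d]}(X)\text{ for some }y\in A\}.
\]
By compactness, $\RP^{[d]}[A]$ is closed whenever $A$ is closed.

\begin{theorem}[{\cite[Theorems 3.2, 3.3 and 3.9]{SY}}]\label{shao-ye}
Let $(X,T)$ be a minimal system and $d\in\N$.
\begin{enumerate}
\item If $(x,y)\in\RP^{[d]}(X)$, then $(y,x,\ldots,x)\in\Q^{[d+1]}(X)$.
\item $\RP^{[d]}(X)$ is an equivalence relation, and $X/\RP^{[d]}(X)$ is the maximal
factor of order $d$ of $X$.
\end{enumerate}
\end{theorem}

Part (2) serves only to identify the factor in Theorem \ref{main}.
Part (1) is reproved in Appendix \ref{appendix}, and is used in the following form.

\begin{lemma}\label{cube}
Let $(X,T)$ be a minimal system, $(x,y)\in\RP^{[d]}(X)$ and $\omega\in\{0,1\}^d$.
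Let $W\ni x$ and $U\ni y$ be open. Then there are $z\in X$ and
$(\vec n,l)\in\N^d\times\N$ such that, for $(\epsilon,c)\in\{0,1\}^d\times\{0,1\}$,
\[
T^{\vec n\cdot\epsilon+lc}z\in
\begin{cases}
U, & (\epsilon,c)=(\omega,1);\\
W, & \text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
By Theorem \ref{shao-ye}(1), some cube, with base point $z$ and edge vector
$\vec h\in\Z^{d+1}$, has its vertex $\vec 0$ in $U$ and its other vertices in $W$.
Replacing $(z,h_j)$ by $(T^{h_j}z,-h_j)$ reflects the cube in the $j$-th direction,
so the exceptional vertex can be moved to $(\omega,1)$.

It remains to make the edges positive. The base points that work for $\vec h$ form a
nonempty open set $Z$, and any point of $Z\cap T^{-r}Z$ still works after $r$ is
added to one coordinate of $\vec h$. Since $r$ can be arbitrarily large, the
coordinates can be made positive one after another.
\end{proof}

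\subsection{Independence}

A finite set $F\subset\Z$ is an \emph{independence set} for a pair $(U_0,U_1)$ of
subsets of $X$ if $\bigcap_{n\in F}T^{-n}U_{s(n)}\neq\emptyset$ for every
$s\in\{0,1\}^F$.

\begin{definition}[\cite{Qiu}]\label{def-in}
Let $(X,T)$ be a dynamical system and $d\in\N$. We call $(x_0,x_1)\in X\times X$ an
\emph{$\IN^{[d]}$-pair} if, given $k\in\N$ and neighborhoods $U_0\ni x_0$ and
$U_1\ni x_1$, there are distinct vectors $\vec p_1,\ldots,\vec p_k\in\N^d$ for which
\[
\{\vec p_i\cdot\epsilon:1\le i\le k,\ \epsilon\in\{0,1\}^d_*\}
\]
is an independence set for $(U_0,U_1)$. The pair is \emph{nontrivial} if
$x_0\neq x_1$.
\end{definition}

\begin{remark}
This is the definition in the journal version of \cite{Qiu}. The preprint allows
arbitrary vectors in $\Z^d$. Our vectors will be positive, and all the $k(2^d-1)$ sums
will be distinct, so the results hold with either definition.
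\end{remark}

\section{Independence and regional proximality of higher order}

This section contains the construction on which the proof rests.

\begin{lemma}\label{key}
Let $(X,T)$ be a minimal system and $d,k\in\N$. Let $U_0,U_1$ be disjoint nonempty
open sets with $U_0\subset\RP^{[d]}[U_1]$. Then there are
$\vec p_1,\ldots,\vec p_k\in\N^d$ such that the integers $\vec p_i\cdot\epsilon$, for
$1\le i\le k$ and $\epsilon\in\{0,1\}^d_*$, are distinct and form an independence set
for $(U_0,U_1)$.
\end{lemma}

\begin{proof}
Put $J=\{1,\ldots,k\}\times\{0,1\}^d_*$ and $S=\{0,1\}^J$. A \emph{table} is a map
$a:S\times J\to\{0,1\}$. We say that it is \emph{realized} by integers $m_s$
$(s\in S)$ and vectors $\vec p_1,\ldots,\vec p_k\in\Z^d$ if the open set
\begin{equation}\label{def-W}
W=\bigcap_{(s,i,\epsilon)\in S\times J}
T^{-(m_s+\vec p_i\cdot\epsilon)}\,U_{a(s,i,\epsilon)}
\end{equation}
is nonempty.

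\medskip

\noindent{\bf Claim:}
Suppose that $a$ is realized by $(m_s),(\vec p_i)$ and that $a(t,j,\omega)=0$.
Then the table obtained by changing this entry to $1$ is realized by some
$(m_s'),(\vec p_i\,')$ with $\vec p_j\,'\in\vec p_j+\N^d$ and
$\vec p_i\,'=\vec p_i$ for $i\neq j$.

\begin{proof}[Proof of Claim]
Adding the same integer to every $m_s$ only translates $W$, so we may assume that
$m_t+\vec p_j\cdot\omega=0$. Then $W\subset U_0$. Pick $x\in W$. By hypothesis there is
$y\in U_1$ with $(x,y)\in\RP^{[d]}(X)$. Let $z,\vec n,l$ be given by Lemma \ref{cube}
for $\omega$ and the open sets $W\ni x$, $U_1\ni y$. Put
\[
m_t'=m_t+l,\qquad \vec p_j\,'=\vec p_j+\vec n,
\]
and leave the other $m_s$ and $\vec p_i$ unchanged.

Fix an entry $(s,i,\epsilon)$. Let $\epsilon'=\epsilon$ if $i=j$, and
$\epsilon'=\vec 0$ otherwise. Let $c=1$ if $s=t$, and $c=0$ otherwise. Then
\begin{equation}\label{split}
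T^{m_s'+\vec p_i\,'\cdot\epsilon}z
=T^{m_s+\vec p_i\cdot\epsilon}\big(T^{\vec n\cdot\epsilon'+lc}z\big).
\end{equation}
As $\omega\neq\vec 0$, we have $(\epsilon',c)=(\omega,1)$ exactly when
$(s,i,\epsilon)=(t,j,\omega)$. For this entry, the point in parentheses lies in $U_1$
and the exponent in front of it is $0$, so the point \eqref{split} lies in $U_1$.
For every other entry, the point in parentheses lies in $W$, so the point
\eqref{split} lies in $U_{a(s,i,\epsilon)}$ by \eqref{def-W}.
Thus the new table is realized.
\end{proof}

The zero table is realized by $m_s=0$ and $\vec p_i=\vec 0$, with $W=U_0$.
Changing one entry at a time, we realize the table $a(s,i,\epsilon)=s(i,\epsilon)$.
Because of the row $s\equiv1$, each $\vec p_i$ is increased at least once, so it ends
up in $\N^d$. For $z$ in the final set $W$,
\[
T^{m_s}z\in\bigcap_{(i,\epsilon)\in J}T^{-\vec p_i\cdot\epsilon}\,U_{s(i,\epsilon)}
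\quad\text{for every }s\in\{0,1\}^J.
\]
If two elements of $J$ gave the same integer $\vec p_i\cdot\epsilon$, then an $s$ taking
different values on them would give a point of $U_0\cap U_1$. Hence these integers are
distinct, and they form an independence set.
\end{proof}

\section{Minimal systems with only trivial
\texorpdfstring{$\IN^{[d]}$}{IN[d]}-pairs}

We first check the hypothesis of Lemma \ref{key} near a generic point. The category
argument is the usual one for semicontinuous set-valued maps, as in \cite{Fort}.

\begin{theorem}\label{generic}
Let $(X,T)$ be a minimal system and $d\in\N$. There is a dense $G_\delta$ set
$\Omega\subset X$ such that every $(x,y)\in\RP^{[d]}(X)$ with $x\in\Omega$ and
$y\neq x$ is an $\IN^{[d]}$-pair.
\end{theorem}

\begin{proof}
Let $\mathcal B$ be the family of closed balls with positive rational radii and
centers in a fixed countable dense set. For $B\in\mathcal B$ the set $\RP^{[d]}[B]$ is
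closed, so its boundary is closed and nowhere dense. By Baire's theorem,
\[
\Omega=X\setminus\bigcup_{B\in\mathcal B}\partial\big(\RP^{[d]}[B]\big)
\]
is a dense $G_\delta$ set.

Let $(x,y)$ be as in the statement, and let $U_0\ni x$ and $U_1\ni y$ be neighborhoods,
which we may take open and disjoint. Choose $B\in\mathcal B$ with
$y\in B\subset U_1$. The point $x$ lies in $\RP^{[d]}[B]$ but not on its boundary, so
it is an interior point. After shrinking $U_0$ we therefore have
$U_0\subset\RP^{[d]}[U_1]$, and Lemma \ref{key} applies for every $k$.
\end{proof}

The main theorem of \cite{Qiu} is now immediate.

\begin{theorem}[{\cite[Theorem 5.7]{Qiu}}]\label{main}
Let $d\in\N$, and let $(X,T)$ be a minimal system with no nontrivial
$\IN^{[d]}$-pair. Then $X$ is an almost one-to-one extension of its maximal factor
of order $d$.
\end{theorem}

\begin{proof}
Let $\pi:X\to X/\RP^{[d]}(X)$ be the factor map. By Theorem \ref{generic},
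$\pi^{-1}(\pi(x))=\{x\}$ for all $x$ in the dense set $\Omega$.
\end{proof}

To close the section, we note that the pairs produced along the way in \cite{Qiu},
first for nilsystems and finally in \cite[Lemma 5.4]{Qiu}, also come directly from
Lemma \ref{key}.

\begin{cor}
Let $(X,T)$ be a minimal system and $(x_0,x_1)\in\RP^{[d]}(X)$ with $x_0\neq x_1$.
If the orbit closure $Z$ of $(x_0,x_1)$ under $T\times T$ is minimal, in particular if
$X$ is distal, then $(x_0,x_1)$ is an $\IN^{[d]}$-pair.
\end{cor}

\begin{proof}
Let $U_0\ni x_0$ and $U_1\ni x_1$ be disjoint open sets, and let
$K\subset U_0\times U_1$ be a closed neighborhood of $(x_0,x_1)$ in $Z$. Finitely many
translates of $K$ cover $Z$, so finitely many translates of its first projection cover
$X$. This projection is closed, and hence has nonempty interior $V$. Since
$Z\subset\RP^{[d]}(X)$, we have $V\subset U_0\cap\RP^{[d]}[U_1]$.
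Apply Lemma \ref{key} to $(V,U_1)$.
\end{proof}

\appendix

\section{Cubes and \texorpdfstring{$k$}{k}-regional proximality}\label{appendix}

Here we derive from Definition \ref{def-rp} a statement containing both
Theorem \ref{shao-ye}(1) and \cite[Theorem 3.2]{Qiu}. The statement is implicit in the
proof of the latter. The use of minimal idempotents on cubes and their faces follows
the Ellis--Glasner method, see \cite{Gl,GGY}; groups of cubes over a minimal ideal are
studied in \cite{AD}.

\subsection{Enveloping semigroups}

Let $(X,T)$ be minimal, and let $E$ be the closure of $\{T^n:n\in\Z\}$ in $X^X$.
It is a compact semigroup in which the maps $p\mapsto pq$ are continuous. Fix a minimal
left ideal $L$ of $E$. We need three textbook facts \cite[Chapter 6]{Au}.
\begin{enumerate}
\item[(E1)] A nonempty compact Hausdorff semigroup in which the maps $p\mapsto pq$ are
continuous contains an idempotent.
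\item[(E2)] If $v\in L$ is an idempotent, then $pv=p$ for all $p\in L$, and $vL$ is a
group with identity $v$.
\item[(E3)] Each point of $X$ is fixed by some idempotent of $L$.
\end{enumerate}

\subsection{Several points at once}

\begin{theorem}\label{k-rp}
Let $(X,T)$ be a minimal system, $d\in\N$ and $k\ge2$. Suppose that
$(x,x_i)\in\RP^{[d]}(X)$ for $1\le i\le k$. Then for every $\delta>0$ there are
$m_1,\ldots,m_k\in\Z$ and $\vec n\in\Z^d$ such that
\[
\rho(T^{m_i}x,x_i)<\delta\quad\text{and}\quad
\rho(T^{m_i+\vec n\cdot\epsilon}x,x)<\delta
\]
for all $1\le i\le k$ and $\epsilon\in\{0,1\}^d_*$.
\end{theorem}

\begin{proof}
We use arrays indexed by $D=\{1,\ldots,k\}\times\{0,1\}^d$, the first index giving the
row. They are multiplied entrywise. Let $\cE$ be the closure in $E^D$ of the group of all
arrays $(T^{m_i+\vec n\cdot\epsilon})_{(i,\epsilon)\in D}$ with $m_i\in\Z$ and
$\vec n\in\Z^d$. This is the enveloping semigroup of that group acting on $X^D$.
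Taking limits gives two properties.
\begin{enumerate}
\item[(a)] Let $F$ be $D$, a row, or one of the sets
$F_j=\{(i,\epsilon):\epsilon(j)=1\}$. For $p\in E$, the array equal to $p$ on $F$ and
to the identity map elsewhere lies in $\cE$.
\item[(b)] Repeating one row of an element of $\cE$ in all $k$ rows gives an element of
$\cE$.
\end{enumerate}
We identify $p\in E$ with the constant array $p$. Choose idempotents
$u,v_1,\ldots,v_k\in L$ with $ux=x$ and $v_ix_i=x_i$. Put $G=uL$ and
$H=u\cE u=\cE\cap G^D$.

\medskip

\noindent{\bf Claim 1:} $H$ is a subgroup of $G^D$.

\begin{proof}[Proof of Claim 1]
Clearly $H$ is a semigroup containing $u$. Let $h\in H$. By (E1), the compact semigroup
$\cE h$ contains an idempotent $qh$ with $q\in\cE$. Its entries are idempotents of $L$,
so $(uqu)h=u(qh)=u$ by (E2). Thus $h^{-1}=uqu\in H$.
\end{proof}

\noindent{\bf Claim 2:} For each $i$ there is $h_i\in H$, equal to $u$ outside the
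$i$-th row, with $h_i(i,\vec 0)x=ux_i$ and $h_i(i,\epsilon)x=x$ for
$\epsilon\neq\vec 0$.

\begin{proof}[Proof of Claim 2]
The conditions on $x',y'$ in Definition \ref{def-rp} are open, so both points may be
taken in the orbit of $x$. Hence there are sequences $a_r,b_r\in\Z$ and
$\vec n_r\in\Z^d$ with
\[
T^{a_r}x\to x,\quad T^{b_r}x\to x_i,\quad
\rho(T^{a_r+\vec n_r\cdot\epsilon}x,T^{b_r+\vec n_r\cdot\epsilon}x)\to0
\quad(\epsilon\neq\vec 0).
\]
Take a cluster point in $\cE$ of the arrays given by $\vec n=\vec n_r$, $m_i=b_r$ and
$m_j=a_r$ for $j\neq i$, and multiply it by $u$ on both sides. We obtain $f\in H$ whose
rows other than the $i$-th coincide. Call this common row $\mathbf p$ and the $i$-th row
$\mathbf q$. Then
\[
\mathbf p(\vec 0)x=x,\qquad \mathbf q(\vec 0)x=ux_i,\qquad
\mathbf q(\epsilon)x=\mathbf p(\epsilon)x\quad(\epsilon\neq\vec 0).
\]
By (a) and (b), $H$ contains the constant array $g=\mathbf p(\vec 0)$ and the array
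$f_0$ with all rows equal to $\mathbf p$. Put $h_i=gf_0^{-1}fg^{-1}\in H$. It equals $u$
outside the $i$-th row. Since $gx=x$, also $g^{-1}x=x$, and so
\[
h_i(i,\epsilon)x=g\,\mathbf p(\epsilon)^{-1}\mathbf q(\epsilon)x.
\]
This is $ux_i$ for $\epsilon=\vec 0$, and $gx=x$ otherwise.
\end{proof}

The product $h_1\cdots h_k$ has the same $i$-th row as $h_i$. It therefore sends the
constant array $x\in X^D$ to the array with rows $(ux_i,x,\ldots,x)$.
Next apply $v_i$ on the $i$-th row, for each $i$. As $v_iu=v_i$, the rows become
$(x_i,v_ix,\ldots,v_ix)$. Finally apply $u$ on $F_1,\ldots,F_d$ in turn. These sets cover
exactly the entries with $\epsilon\neq\vec 0$, and $uv_ix=ux=x$, so the rows become
$(x_i,x,\ldots,x)$. By (a), the composition of all these maps belongs to $\cE$.
Approximating it by an array $(T^{m_i+\vec n\cdot\epsilon})$ proves the theorem.
\end{proof}

\begin{remark}
Take $k=2$ and $(x_1,x_2)=(y,x)$. The cube with base point $T^{m_1}x$ and edge vector
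$(\vec n,m_2-m_1)$ is within $\delta$ of $(y,x,\ldots,x)$ at every vertex.
This proves Theorem \ref{shao-ye}(1).

For general $k$, the points $x_i'=T^{m_i}x$ satisfy $\rho(x_i',x_i)<\delta$ and
$\rho(T^{\vec n\cdot\epsilon}x_i',T^{\vec n\cdot\epsilon}x_j')<2\delta$ for all $i,j$
and $\epsilon\neq\vec 0$. In the terminology of \cite{Qiu}, the tuple
$(x_1,\ldots,x_k)$ is \emph{$k$-regionally proximal of order $d$}, which is
\cite[Theorem 3.2]{Qiu}. The case $k=2$ is the transitivity of $\RP^{[d]}(X)$.
\end{remark}

\end{document}
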